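\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Undecidability and incompleteness in the arithmetical hierarchy of classical principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sk}{\mathsf{S}_k}
\newcommand{\TI}{\mathbf{TI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DNE}[1]{#1\text{-}\mathbf{DNE}}
\newcommand{\DML}[1]{#1\text{-}\mathbf{DML}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Abv}{\mathrm{Above}}
\newcommand{\Qt}{\mathrm{Quiet}}
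\newcommand{\Old}{\mathrm{Old}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\gn}{\mathord{\sim}}

\begin{document}

\maketitle

\begin{abstract}
We prove that derivability over Heyting arithmetic $\HA$ between propositional tautologies restricted to prenex formulas is undecidable.
It becomes $\Pi^1_1$-complete when transfinite induction along all primitive recursive well-founded relations is added.
In particular, it depends on the strength of the base theory: if $\ZFC$ is consistent, then some implication between two restricted tautologies is provable in $\HA + \Con(\ZFC)$ but not in $\HA$.
These phenomena occur at every height of the arithmetical hierarchy of classical principles.
\end{abstract}

\section{Introduction}\label{section:intro}

The amount of classical logic needed for a theorem of arithmetic is usually measured by tautologies restricted to prenex formulas.
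Akama et al.~\cite{ABHK} arranged the restrictions of the law of excluded middle and of double negation elimination in a hierarchy between $\HA$ and $\PA$.
This hierarchy has been used to calibrate theorems such as Ramsey's theorem for pairs \cite{BS}.
Fujiwara and Kurahashi \cite{FuKu22} refined it by examining many further tautologies, whose variables may range over different classes.
They also showed that several quantified schemes, including forms of collection and of the constant domain axiom, are equivalent to restricted tautologies.

Much work has gone into determining which implications between such principles hold.
Separations have been obtained by realizability and functional interpretations \cite{ABHK}, by a general construction of Kripke models due to Fujiwara et al.~\cite{FINSY}, and recently by a combination of realizability and forcing due to Nakata \cite{Nak}.
Still, it is pointed out in \cite[Section 8]{FuKu22} that separations become very hard once the lower levels of the hierarchy are not assumed.
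Two general questions arise.
Is there a method which settles every implication between restricted tautologies?
Is the hierarchy a matter of logic alone, or does it depend on the arithmetical strength of the base theory?

We answer both questions.
We construct a restricted tautology $Q$ and, effectively from each primitive recursive relation $\prec$, a restricted tautology $P_\prec$.
Transfinite induction along $\prec$ proves that $P_\prec$ implies $Q$.
If $\prec$ is not well-founded, then $P_\prec$ does not imply $Q$, even over a very strong base theory (Theorem \ref{thm:main}).
This has the following consequences.
\begin{itemize}
	\item Derivability between restricted tautologies over $\HA$ is $\Sigma^0_1$-complete. Hence no effective method yields all separations.
	\item Over $\HA$ with transfinite induction along all primitive recursive well-founded relations, derivability is $\Pi^1_1$-complete. No recursive ordinal bounds the induction that is needed.
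	\item Some implications follow from true $\Pi_1$ sentences but are not provable in $\HA$.
\end{itemize}
The classes up to $\Sigma_5$ suffice for this, and all the principles involved can be taken below $\DNE{(\Pi_2 \lor \Pi_2)}$.
The same construction works at each higher level.

The closest earlier result that we know is Shehtman's undecidable superintuitionistic propositional calculus \cite{She}.
Results of that kind rely on substituting formulas with arbitrarily deep nesting of implications.
This is not available here, because the prenex classes are not closed under implication.
Instead, we use $\Sigma_k$ formulas with parameters as names for the elements of a structure.
The main difficulty is to make a propositional scheme guarantee that enough names exist, and that the named structure is standard.
We use several known tools: Smory\'nski's Kripke models with standard nodes \cite{Smor}, Kripke's flexible formulas \cite{Kri}, formulas describing parts of a frame in the manner of Jankov \cite{Jan}, and the negative translation with a formula in place of $\bot$ (cf.~\cite{Fri}).

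Section \ref{section:pre} fixes the terminology, and Section \ref{section:models} prepares the Kripke models.
The principles and the main theorem are presented in Section \ref{section:principles}.
We prove the derivability part of the theorem in Section \ref{section:der} and the underivability part in Section \ref{section:under}.
The consequences are drawn in Section \ref{section:cons} and collected in Section \ref{section:summary}.

\section{Preliminaries}\label{section:pre}

We follow the conventions of \cite{FuKu22}.
The language of $\HA$ has symbols for all primitive recursive functions, and $\Sigma_n$ and $\Pi_n$ are classes of prenex formulas.
The \emph{dual} $\varphi^\bot$ of a prenex formula $\varphi$ results from exchanging $\forall$ and $\exists$ and negating the matrix.
A sentence is called true or false according to its value in the standard model $\N$.
The metatheory is classical.
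We fix a number $k \geq 1$ for the whole paper.

\begin{defn}[Principles]
A \emph{principle} is a classical propositional tautology in which each variable is assigned one of the classes $\Sigma_n$ and $\Pi_n$ ($n \geq 1$).
An \emph{instance} of it is obtained by substituting for each variable a formula of the assigned class, possibly with free variables.
The theory $T + P$ is $T$ together with the universal closures of all instances of $P$.
We write $T \vdash Q$ if $T$ proves all instances of $Q$.
\end{defn}

For example, $\DNE{\Sigma_n}$ is $\neg\neg a \to a$ and $\DML{\Sigma_n}$ is $\neg(a \land b) \to \neg a \lor \neg b$, with $a$ and $b$ of class $\Sigma_n$.
The principle $\DNE{(\Pi_n \lor \Pi_n)}$ is $\neg\neg(a \lor b) \to a \lor b$, with $a$ and $b$ of class $\Pi_n$.

By Kleene's normal form theorem, each prenex class has a universal formula in $\HA$.
So every principle is equivalent to a single sentence, which can be found effectively.
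We write $\sigma_x$ for the universal $\Sigma_k$ formula.
Every $\Sigma_k$ formula is $\HA$-equivalent to $\sigma_s$ for some term $s$.

\begin{fact}[cf.~{\cite{ABHK,FuKu21}} and {\cite[Sections 3, 4 and 7]{FuKu22}}]\label{fact:basic}\leavevmode
\begin{enumerate}
	\item Up to equivalence in $\HA$, we have $\Sigma_n \cup \Pi_n \subseteq \Sigma_{n+1} \cap \Pi_{n+1}$. For $n \geq 1$, the class $\Sigma_n$ is closed under $\land$, $\lor$ and $\exists$, and $\Pi_n$ is closed under $\land$ and under bounded and unbounded $\forall$;
	\item $\HA \vdash \neg(\varphi \land \varphi^\bot)$ for prenex $\varphi$;
	\item $\HA + \DNE{\Sigma_k}$ proves $\delta \lor \delta^\bot$ for $\delta \in \Sigma_{k-1} \cup \Pi_{k-1}$, and $\neg\pi \leftrightarrow \pi^\bot$ for $\pi \in \Pi_k$;
	\item $\DNE{(\Pi_{k+1} \lor \Pi_{k+1})}$ is equivalent to $\DML{\Sigma_{k+1}} + \DNE{\Sigma_k}$ over $\HA$.
\end{enumerate}
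\end{fact}

\begin{prop}\label{prop:complexity}
Let $a \in \Sigma_k$, $c \in \Sigma_{k+1}$ and $h \in \Pi_{k+1}$.
Over $\HA + \DNE{\Sigma_k}$, each of $a \to h$, $\neg(c \land a)$ and $\neg(c \land \neg a)$ is equivalent to a $\Pi_{k+1}$ formula.
\end{prop}
\begin{proof}
Write $a$, $c$ and $h$ as $\exists z\, \delta$, $\exists u\, \pi$ and $\forall u\, \varepsilon$, where $\delta \in \Pi_{k-1}$, $\pi \in \Pi_k$ and $\varepsilon \in \Sigma_k$.
The first formula is equivalent to $\forall z \forall u (\delta^\bot \lor \varepsilon)$.
The second is equivalent to $a \to \forall u\, \pi^\bot$, which has the form of the first.
The third is equivalent to $\forall u\, \neg\neg(\pi^\bot \lor a)$, and hence to $\forall u (\pi^\bot \lor a)$.
\end{proof}

If $y$ is not free in $\psi$, then $\HA$ proves the following two formulas by induction on $x$:
\begin{gather}
	\forall y < x\, (\varphi(y) \lor \psi) \to (\forall y < x\, \varphi(y)) \lor \psi, \label{eq:bcd}\\
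	\forall y < x\, ((\varphi(y) \to \psi) \to \psi) \to (((\forall y < x\, \varphi(y)) \to \psi) \to \psi). \label{eq:bdns}
\end{gather}

\begin{defn}
For a primitive recursive binary relation $\prec$, the scheme $\TI(\prec)$ is
\[
	\forall x (\forall y (y \prec x \to \varphi(y)) \to \varphi(x)) \to \forall x\, \varphi(x).
\]
Let $\TI$ be the union of these schemes for all well-founded $\prec$.
Let $\Sk$ be the theory $\HA + \TI + \DNE{\Sigma_k}$ together with all true $\Pi_{k+1}$ sentences.
\end{defn}

\section{Kripke models with standard inner nodes}\label{section:models}

In this section, $U$ is an extension of $\PA$ by finitely many true sentences.
The maximal nodes of a Kripke frame are called \emph{leaves}, and the other nodes are called \emph{inner}.
We say that $v$ is \emph{above} $w$, or that $w$ \emph{sees} $v$, if $w \leq v$.

A \emph{$U$-model} is a Kripke model in which every node sees a leaf, every inner node carries $\N$, and every leaf carries a model of $U$ and of all true $\Sigma_k$ sentences.
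In such a model, a node forces $\neg\varphi$ if and only if no leaf above it satisfies $\varphi$.
By persistence, for an inner node $w$,
\begin{equation}\label{eq:forall}
\begin{split}
	w \Vdash \forall x\, \varphi(x) \iff {} & w \Vdash \varphi(\bar n) \text{ for all } n, \text{ and}\\
	& \text{all leaves above $w$ satisfy } \forall x\, \varphi(x).
\end{split}
\end{equation}

\begin{prop}\label{prop:Umodel}
Let $v$ and $w$ be inner nodes of a $U$-model.
\begin{enumerate}
	\item If every leaf above $v$ is above $w$, then every prenex sentence forced at $w$ is forced at $v$;
	\item $w$ forces a $\Sigma_k$ sentence if and only if it is true. It forces a $\Pi_{k+1}$ sentence if and only if the sentence is true and holds in all leaves above $w$;
	\item The model validates $\HA$, the $\Pi_{k+1}$ axioms of $U$, and the instances of $\TI$ which are axioms of $U$;
	\item If every inner node sees a leaf which satisfies no false $\Sigma_k$ sentence, then the model validates $\DNE{\Sigma_k}$.
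\end{enumerate}
\end{prop}
\begin{proof}
1. Use induction on the number of quantifiers, together with (\ref{eq:forall}).

2. The same induction shows that every prenex sentence forced at $w$ is true.
The true sentences in $\Sigma_j$ ($j \leq k$) and $\Pi_j$ ($j < k$) hold in all leaves, so they are forced, again by induction.
The claim for $\Pi_{k+1}$ now follows from (\ref{eq:forall}).

3. All these axioms hold in the leaves, and the $\Pi_{k+1}$ axioms are covered by clause 2.
Suppose that $w$ forces the premise of such an instance of $\TI(\prec)$.
Then the leaves above $w$ satisfy $\forall x\, \varphi(x)$.
Using (\ref{eq:forall}), we get $w \Vdash \varphi(\bar n)$ for all $n$ by induction along $\prec$, and hence $w \Vdash \forall x\, \varphi(x)$.
Ordinary induction is treated in the same way.

4. If $w \Vdash \neg\neg a$ for a $\Sigma_k$ sentence $a$, then $a$ holds in such a leaf.
So $a$ is true, and clause 2 applies.
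\end{proof}

The next proposition supplies the leaves.
The second half of its proof is a relativized form of Kripke's argument in \cite{Kri}.

\begin{prop}\label{prop:leaves}
There are false $\Sigma_{k+1}$ sentences $\varphi_t$ and models $M(i, t)$ of $U$ and of all true $\Sigma_k$ sentences, where $t \in \omega$ and $i \in \omega \cup \{\infty\}$, such that:
\begin{enumerate}
	\item $M(i, t) \models \varphi_s$ if and only if $s = t$;
	\item For every false $\Sigma_k$ sentence $a$ there is $n \in \omega$ such that, for all $i$ and $t$, $M(i, t) \models a$ if and only if $i < n$;
	\item If $i \in \omega$, then $M(i, t)$ satisfies some false $\Sigma_k$ sentence.
\end{enumerate}
\end{prop}
\begin{proof}
For a finite extension $V$ of $\PA$, let $\Con_k(V)$ express, by means of a partial truth definition, that $V$ refutes no true $\Sigma_k$ sentence.
If $M \models \PA + \Con_k(V)$, then $V$ is consistent with the $\Sigma_k$ theory of $M$.

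Enumerate the false $\Sigma_k$ sentences as $a_0, a_1, \ldots$.
We define $V_i := U + \pi_i + \tau_i$ by recursion.
The true sentence $\pi_i$ is the conjunction of $\neg a_j$ for $j < i$ and, if $i > 0$, of $\Con_k(V_{i-1})$.
The sentence $\tau_i$ is a false $\Sigma_k$ sentence for which $\Con_k(V_i)$ is true.
It exists, since otherwise the false $\Sigma_k$ sentences would be exactly those refutable from $U + \pi_i$ and true $\Sigma_k$ sentences, and they would form a $\Sigma^0_k$ set.

For each $n$, start from a model of $V_n$ and of all true $\Sigma_k$ sentences, and work downwards.
We find models $M_i \models V_i$ for $i \leq n$ such that the $\Sigma_k$ theory of $M_{i+1}$ is contained in that of $M_i$.
By compactness, there is an infinite sequence $(M_i)_{i \in \omega}$ of this kind, all of whose members satisfy the true $\Sigma_k$ sentences.
Put $M_\infty := \N$.
We have $M_i \models \tau_i$, and $M_i \not\models a_j$ for $i > j$.
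So clauses 2 and 3 hold if $M(i, t)$ has the same $\Sigma_k$ theory as $M_i$.

By the fixed point lemma, there is a $\Sigma_{k+1}$ formula $\varphi(x)$ which expresses in $\PA$ that a hit exists and the least hit has value $x$.
Here a \emph{hit with value $t$} is the code of a $U$-proof of a sentence $a \land \pi \to \neg\varphi(\bar t)$, where $a \in \Sigma_k$ and $\pi \in \Pi_k$ are both true.
Put $\varphi_t := \varphi(\bar t)$.
These sentences are pairwise incompatible in $\PA$.

We claim that $U \vdash a \land \pi \to \neg\varphi_t$ implies $U \vdash \neg(a \land \pi)$.
Indeed, in a model of $U + a + \pi$, the code of the given proof is a hit, so the least hit is standard.
It codes an actual proof of some $a' \land \pi' \to \neg\varphi_{t'}$.
The model then satisfies $a' \land \pi' \land \varphi_{t'}$, which is impossible.

By the claim there is no hit in $\N$, so every $\varphi_t$ is false.
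By the claim and compactness, $U + \varphi_t$ has a model $M(i, t)$ with the same $\Sigma_k$ theory as $M_i$.
\end{proof}

\section{The principles $P_\prec$ and $Q$}\label{section:principles}

We first express the ill-foundedness of $\prec$ by a first-order theory, and then turn this theory into a principle.

\subsection{A first-order theory}

For a relational language $L$, let $\PA(L)$ be $\PA$ with the symbols of $L$ and a unary symbol $\El$ added, and with induction for all formulas.

\begin{prop}\label{prop:theta}
There is a finite relational language $L$ without equality, containing a binary symbol $\lhd$, with the following property.
From each primitive recursive $\prec$ one can compute a finite set $\Theta_\prec$ of $L$-sentences such that:
\begin{enumerate}
	\item Each of them has the form $\forall \vec x\, \psi$, with $\psi$ built from atoms by $\land$ and $\neg$, or the form $\forall \vec x\, \exists y\, R(\vec x, y)$, with $R \in L$;
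	\item If $\prec$ is not well-founded, then $\Theta_\prec$ has a model with domain $\omega$ in which $\lhd$ is $<$;
	\item $\PA(L) + \TI(\prec)$ is inconsistent with the relativization of $\Theta_\prec$ to $\El$ together with
\begin{equation}\label{eq:order}
	\forall x \forall y (\El(x) \land x \lhd y \to x < y).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Write the finitely axiomatized theory $\PA^-$ of nonnegative parts of discretely ordered rings in a relational language, using $\lhd$ for the order and a congruence $\approx$ for equality.
Fix a formula $\rho(z, y, x)$ of this language which is universal for binary $\Sigma_1$ relations in $\PA$.
Add unary symbols $X$ and $J$, with the axioms $\exists x\, X(x)$, $\exists z\, J(z)$ and
\[
	\forall z \forall x (J(z) \land X(x) \to \exists y (X(y) \land \rho(z, y, x))).
\]
Now pass to Skolem normal form.
That is, repeatedly replace a prenex axiom $\forall \vec x\, \exists y\, \chi$ by $\forall \vec x\, \exists y\, R(\vec x, y)$ and a prenex form of $\forall \vec x\, \forall y (R(\vec x, y) \to \chi)$, where $R$ is new.
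This determines $L$.
Given $\prec$, compute $e$ such that $\PA \vdash y \prec x \leftrightarrow \rho(\bar e, y, x)$.
Add a universal sentence saying that every element of $J$ is congruent to the numeral $e$.
This is $\Theta_\prec$.

For clause 2, expand $\N$ by taking for $X$ a nonempty set without a $\prec$-minimal element.

For clause 3, reason in the stated theory.
The structure on $\El$ satisfies $\PA^-$.
So each $x$ in it is a zero, or is the successor of some $y \lhd x$ in it, and then $y < x$ by (\ref{eq:order}).
By induction on $x$, each element is reached from a zero by a finite sequence of successor steps.
Hence the structure, taken modulo $\approx$, is definably isomorphic to the natural numbers.
The image of $X$ is nonempty and has no $\prec$-minimal element, contrary to $\TI(\prec)$.
\end{proof}

\subsection{The propositional formulas}

Let $L^+$ be $L$ with two new unary symbols $\Dom$ and $\Live$.
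Let $n_0 + 1$ be the largest arity in $L$, and put $d := 2n_0 + 4$.
We take distinct symbols
\[
	*, \qquad \alpha_m,\ \beta_m \quad (0 \leq m \leq n_0), \qquad t_R \quad (R \in L^+),
\]
and identify them with the integers of an interval $[d+2, r]$.
For $R \in L^+$ of arity $n+1$, define
\begin{gather*}
	F := [1, r+4], \qquad A := [1, r+2], \qquad B := [1, r] \cup \{r+3, r+4\},\\
	\mathcal{A} := \{[1, j] \mid d < j \leq r\} \cup \{A, B\},\\
	C_0 := \{*, \alpha_0, \beta_0\}, \qquad C_R := C_0 \cup \{t_R\} \cup \{\alpha_m, \beta_m \mid 1 \leq m \leq n\}.
\end{gather*}
Note that $|C_R| \leq d$.
We use the following propositional variables.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Variable & $a, a_m, b$ & $c_t$ ($t \in F$) & $h$ & $g$ & $p$ & $q$ \\
\hline
Class & $\Sigma_k$ & $\Sigma_{k+1}$ & $\Pi_{k+1}$ & $\Sigma_{k+2}$ & $\Pi_{k+2}$ & $\Sigma_{k+4}$ \\
\hline
\end{tabular}
\end{center}
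We write $\gn\varphi$ for $\varphi \to g$.
For $C \subseteq F$, put
\[
	\Box_C \varphi :\equiv \bigwedge_{t \in F \setminus C} \neg c_t \to \varphi \lor \bigvee_{t \in C} \neg c_t, \qquad
	\nabla_C \varphi :\equiv \varphi \land \bigwedge_{t \in F \setminus C} \neg c_t \to \bigvee_{t \in C} \neg c_t.
\]
Given an instance and a $U$-model, say that a leaf has \emph{color} $t$ if it satisfies $c_t$.
The \emph{palette} of a node is the set of colors of the leaves above it.
Then $w \Vdash \Box_C \varphi$ means that every node above $w$ with palette $C$ forces $\varphi$, and $w \Vdash \nabla_C \varphi$ means that no such node does.

We need some further abbreviations:
\begin{align*}
	Z & :\equiv \nabla_{C_0} \top, \qquad W :\equiv \gn Z, \qquad \gamma :\equiv Z \lor \gn(Z \land p),\\
	\Cut_m(a) & :\equiv \neg(c_{\alpha_m} \land \neg a) \land \neg(c_{\beta_m} \land a),\\
	\Abv(a) & :\equiv \neg(c_{\beta_0} \land \neg a) \land \neg(c_* \land a),\\
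	\Qt(a) & :\equiv a \lor \neg(c_{\beta_0} \land a),\\
	\Box_R \varphi & :\equiv \Box_{C_R} \Box_{C_0} \varphi,\\
	\No_R(a_1, \ldots, a_n; \varphi) & :\equiv \textstyle\bigwedge_{m=1}^n \Cut_m(a_m) \to \Box_{C_R} \nabla_{C_0} \varphi,\\
	R^*(\vec a, b) & :\equiv \gn \No_R(\vec a; \Cut_0(b)),\\
	\Old(b) & :\equiv \No_\Live(\Cut_0(b)).
\end{align*}
If $\psi(\vec x)$ is built from $L$-atoms by $\land$ and $\neg$, then $\psi^*(\vec a)$ results from replacing $x_m$ by $a_m$, $R$ by $R^*$, and $\neg$ by $\gn$.

The intended meaning is as follows.
By Proposition \ref{prop:leaves}.(2), a false $\Sigma_k$ sentence holds in an initial segment of a sequence of leaves, and so it can name a position $j$.
A node with palette $C_0$ marks one position.
At that node, $\Cut_0(a)$ says that $a$ names this position, $\Abv(a)$ says that $a$ names a larger one, and $\Qt(a)$ says that $a$ does not name a larger one.
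The nodes with palette $C_R$ record the tuples of positions in the relation $R$.
As we move up in the model, each position eventually becomes old.

\begin{defn}[The principle $Q$]
Let $K$ be the conjunction of:
\begin{itemize}
	\item[(K1)] $\neg(c_s \land c_t)$, for $s \neq t$;
	\item[(K2)] $\nabla_C \top$, for all $C \subsetneq F$ with $|C| > d$ and $C \notin \mathcal{A}$;
	\item[(K3)] $g \leftrightarrow \nabla_A \top \lor \nabla_B \top$;
	\item[(K4)] $h \leftrightarrow \neg\neg \bigvee_{t \in F} c_t$.
\end{itemize}
Let $H$ be the conjunction of:
\begin{itemize}
	\item[(H1)] $Z \land p \to g \lor h$;
	\item[(H2)] $W \land h \to g$;
	\item[(H3)] $Z \to g \lor (g \to p)$.
\end{itemize}
Then $Q$ is $K \land H \to \gamma$.
\end{defn}

\begin{defn}[The principle $P_\prec$]
$P_\prec$ is the conjunction of $\neg\neg b \to b$ and of the formulas $K \to \chi$, for all $\chi$ in the following list.
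\begin{itemize}
	\item[(P1)] $Z \to q \lor \gn q$;
	\item[(P2)] $Z \to g \lor h \lor b \lor \neg(b \land h)$;
	\item[(P3)] $\gn(Z \land p \land q) \to \gamma \lor \gn(Z \land q)$;
	\item[(P4)] $(Z \land q \to g \lor h) \to \gamma \lor (W \land q \to g \lor h)$;
	\item[(P5)] $\gn(W \land \No_\Live(q)) \land \gn(W \land \bigwedge_{R \in L} \Box_R q) \to \gamma$;
	\item[(P6)] $W \to \gn\gn \Old(b)$;
	\item[(P7)] $W \land \Old(b) \to g \lor [\Box_\Live \Qt(b) \land (b \lor (b \to h))]$;
	\item[(P8)] $W \land {\lhd}^*(a, b) \to g \lor (\Cut_0(a) \to \Box_{C_0} \Abv(b))$;
	\item[(P9)] $W \land R^*(\vec a, b) \to \Dom^*(b)$, for each $R \in L$;
	\item[(P10)] $W \land \bigwedge_m \Dom^*(a_m) \to \psi^*(\vec a)$, for each universal $\forall \vec x\, \psi$ in $\Theta_\prec$;
	\item[(P11)] for each $\forall \vec x\, \exists y\, R(\vec x, y)$ in $\Theta_\prec$, the formula
\begin{multline*}
	W \land \textstyle\bigwedge_m (\Dom^*(a_m) \land \Old(a_m)) \land \gn\gn \No_R(\vec a; \Abv(b))\\
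	\to g \lor b \lor (b \to h).
\end{multline*}
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $\prec$ be any primitive recursive binary relation.
\begin{enumerate}
	\item $P_\prec$ and $Q$ are principles, and $\HA + \DNE{(\Pi_{k+1} \lor \Pi_{k+1})}$ proves both;
	\item $\HA + \TI(\prec) + P_\prec \vdash Q$;
	\item If $\prec$ is not well-founded, then $\Sk + P_\prec \nvdash Q$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of clause 1]
De Morgan's law and (K1) give $\neg c_{r+1} \lor \neg c_{r+3}$.
This implies $\nabla_A \top \lor \nabla_B \top$, and hence $g$ by (K3).
Intuitionistically, $g$ implies $\gamma$ and each of (P1)--(P11).
So $P_\prec$ and $Q$ are tautologies, and they follow from $\DML{\Sigma_{k+1}} + \DNE{\Sigma_k}$.
Apply Fact \ref{fact:basic}.(4).
\end{proof}

\section{Derivability}\label{section:der}

In this section, we prove Theorem \ref{thm:main}.(2).
We reason in $\HA + \TI(\prec) + P_\prec$, which includes $\DNE{\Sigma_k}$.
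Fix an instance of $Q$, and denote the substituted formulas by $c_t$, $g$, $h$ and $p$.
We assume $K$ and $H$, and our goal is $\gamma$.
The formulas (P1)--(P11) are then available for all $a$, $a_m$, $b$ and $q$ that are provably in the respective classes.

\subsection{Existence of names}

By Proposition \ref{prop:complexity}, the sentence
\[
	E :\equiv \forall x (g \lor \sigma_x \lor (\sigma_x \to h))
\]
is equivalent to a $\Pi_{k+3}$ formula.
Here and below, the free variables of the fixed instance are treated as parameters.
The next proposition says in effect that $E$ fails under $W$, so that a fresh name is always available.

\begin{prop}\label{prop:names}
$\gamma \lor \gn(W \land E)$.
\end{prop}
\begin{proof}
Write $p$ as $\forall x\, \xi(x)$, where $\xi(x)$ is $\exists y \forall z\, \delta(x, y, z)$ and $\delta \in \Sigma_{k-1}$.
Put
\[
	\tau(x, y) :\equiv \exists z\, \delta^\bot(x, y, z), \qquad q_0 :\equiv \exists x \forall y (\tau(x, y) \lor g).
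\]
Then $\tau$ is $\Sigma_k$ and $q_0$ is $\Sigma_{k+4}$.
Clearly $p \land q_0 \to g$.
So by (P3) we may assume $\gn(Z \land q_0)$.

We show $Z \land E \to g \lor h$.
Assume $Z$ and $E$.
By (P1) for $h$ we may assume $\gn h$, and by (H3) we may assume $g \to p$.
Then $E$ and (P2) give
\[
	\forall x \forall y (g \lor \tau(x, y) \lor \neg\tau(x, y)).
\]
Fix $x$.
By (P1), we have $\xi(x)$ or $\gn\xi(x)$.
Consider the second case.
Since $\neg\tau(x, y)$ implies $\forall z\, \delta(x, y, z)$, it implies $\xi(x)$ and hence $g$.
Therefore $\forall y (\tau(x, y) \lor g)$, and $q_0$ holds.
With $Z$ this gives $g$, then $p$, and then $\xi(x)$.
So $\xi(x)$ holds in both cases.
We have proved $p$, and (H1) gives $g \lor h$.

Now (P4) gives $\gamma \lor (W \land E \to g \lor h)$, and (H2) completes the proof.
\end{proof}

Since our goal is $\gamma$, we assume $\gn(W \land E)$ for the rest of the section.

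\subsection{Standardness}

Put
\[
	\Rec(x) :\equiv \Cut_0(\sigma_x) \land \forall y < x\, \Qt(\sigma_y), \qquad q_1 :\equiv \exists x\, \Rec(x).
\]
By Proposition \ref{prop:complexity}, $q_1$ is $\Sigma_{k+4}$.
Informally, $\Rec(x)$ says that $\sigma_x$ sets a record: it names the present position, and no name with a smaller index reaches further.
On record positions, the order of positions is controlled by the numerical order of indices:
\begin{equation}\label{eq:record}
	\Rec(x) \land \Abv(\sigma_y) \to x < y \lor \textstyle\bigvee_{t \in C_0} \neg c_t.
\end{equation}
Indeed, if $y \leq x$, then $\Rec(x)$ implies $\Qt(\sigma_y)$.
Together with $\Abv(\sigma_y)$, its first disjunct gives $\neg c_*$ and its second gives $\neg c_{\beta_0}$.

The operators $\Box_C$ are monotone and commute with $\land$, while $\nabla_C$ and $\No_R(\vec a; \cdot)$ are antitone.
Unfolding the definitions, and using (\ref{eq:bcd}) for the second formula, we also get
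\begin{gather}
	\Box_R \varphi \land \No_R(\vec a; \varphi \land \psi) \to \No_R(\vec a; \psi), \label{eq:no1}\\
	\forall y < x\, \No_R(\vec a; \varphi(y)) \to \No_R\bigl(\vec a; (\exists y < x\, \varphi(y)) \lor \textstyle\bigvee_{t \in C_0} \neg c_t\bigr). \label{eq:no2}
\end{gather}

\begin{prop}\label{prop:cofinal}
$\gn(W \land \No_\Live(q_1))$.
\end{prop}
\begin{proof}
Assume $W$ and $\No_\Live(q_1)$.
Let $\chi(x)$ be $\Box_\Live \forall y < x\, \Qt(\sigma_y)$.
We have $\No_\Live(\Rec(x))$, so $\chi(x)$ implies $\Old(\sigma_x)$ by (\ref{eq:no1}).
Hence (P7) gives
\[
	\chi(x) \to g \lor [\chi(x+1) \land (\sigma_x \lor (\sigma_x \to h))].
\]
As $\chi(0)$ holds, induction yields $\forall x (g \lor \chi(x))$.
The same implication then yields $E$, and so $g$.
\end{proof}

\begin{prop}\label{prop:standard}
$\gn(W \land \bigwedge_{R \in L} \Box_R q_1)$.
\end{prop}
\begin{proof}
Assume $W$, and $\Box_R q_1$ for all $R \in L$.
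Write the formulas of $\PA(L)$ using $\bot$, $\land$, $\to$ and $\forall$.
Let $\varphi \mapsto \varphi^g$ be the translation which commutes with $\land$, $\to$ and $\forall$, and satisfies
\begin{align*}
	\bot^g & :\equiv g, & R(x_1, \ldots, x_l)^g & :\equiv R^*(\sigma_{x_1}, \ldots, \sigma_{x_l}),\\
	(s = s')^g & :\equiv \gn\gn (s = s'), & \El(x)^g & :\equiv \Dom^*(\sigma_x) \land \gn \nabla_{C_0} \Rec(x).
\end{align*}
Each translated formula satisfies $\gn\gn\varphi^g \to \varphi^g$.
So, as for the usual negative translation, classical derivations become intuitionistic ones.
The translations of the axioms of $\PA(L)$ are provable in $\HA$, and the translation of each instance of $\TI(\prec)$ follows from $\TI(\prec)$.
By Proposition \ref{prop:theta}.(3), we obtain $g$ once we have proved the translations of (\ref{eq:order}) and of the relativized axioms of $\Theta_\prec$.

For the universal axioms of $\Theta_\prec$, this is immediate from (P10).

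For (\ref{eq:order}), it suffices to derive $g$ from $\El(x)^g$, ${\lhd}^*(\sigma_x, \sigma_y)$ and $y \leq x$.
By (P8), we may assume $\Cut_0(\sigma_x) \to \Box_{C_0} \Abv(\sigma_y)$.
With (\ref{eq:record}) this gives $\nabla_{C_0} \Rec(x)$.
Then $\El(x)^g$ gives $g$.

Finally, consider an axiom $\forall \vec x\, \exists y\, R(\vec x, y)$.
Put $a_m :\equiv \sigma_{x_m}$.
We assume $\El(x_m)^g$ for all $m$ and
\begin{equation}\label{eq:nowitness}
	\forall y\, \gn(\El(y)^g \land R^*(\vec a, \sigma_y)),
\end{equation}
and we have to derive $g$.
By (P6), we may assume $\Old(a_m)$ for all $m$.

The formula $\No_R(\vec a; \Rec(y))$ follows from $\No_R(\vec a; \Cut_0(\sigma_y))$, and also from $\nabla_{C_0} \Rec(y)$.
So $\gn\No_R(\vec a; \Rec(y))$ implies both $R^*(\vec a, \sigma_y)$ and $\gn\nabla_{C_0} \Rec(y)$.
By (P9), it also implies $\El(y)^g$.
Thus (\ref{eq:nowitness}) gives $\forall y\, \gn\gn \No_R(\vec a; \Rec(y))$.

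Let $x$ be arbitrary.
By (\ref{eq:bdns}), we have $\gn\gn \forall y < x\, \No_R(\vec a; \Rec(y))$.
By (\ref{eq:record}),
\[
	q_1 \land \Abv(\sigma_x) \to (\exists y < x\, \Rec(y)) \lor \textstyle\bigvee_{t \in C_0} \neg c_t.
\]
So (\ref{eq:no2}) gives $\gn\gn \No_R(\vec a; q_1 \land \Abv(\sigma_x))$.
Since $\Box_R q_1$ holds, (\ref{eq:no1}) gives $\gn\gn \No_R(\vec a; \Abv(\sigma_x))$.
Now (P11) yields $g \lor \sigma_x \lor (\sigma_x \to h)$.
As $x$ was arbitrary, we have $E$, and hence $g$.
\end{proof}

Propositions \ref{prop:cofinal} and \ref{prop:standard} are the premises of (P5) for $q_1$.
We conclude $\gamma$, and Theorem \ref{thm:main}.(2) is proved.

\section{Underivability}\label{section:under}

In this section, we prove Theorem \ref{thm:main}.(3).
Suppose that $\prec$ is not well-founded.
Let $U$ be $\PA$ together with any finitely many true $\Pi_{k+1}$ sentences and instances of $\TI$.
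By Proposition \ref{prop:Umodel}.(3), it suffices to find a $U$-model which validates $P_\prec$ and refutes an instance of $Q$.

\subsection{The model}

Let $D$ be a model of $\Theta_\prec$ as in Proposition \ref{prop:theta}.(2).
For an infinite set $I \subseteq \omega$, let $D_I$ be the copy of $D$ on $I$ given by the increasing enumeration of $I$.
We interpret $\Dom$ in $D_I$ as $I$.
Choose an increasing function $f_I$ with $f_I(n) \geq n$ and the following property: if $\forall \vec x\, \exists y\, R(\vec x, y)$ is in $\Theta_\prec$ and $\vec \jmath$ is a tuple from $I \cap [0, n)$, then $D_I \models R(\vec \jmath, j)$ for some $j < f_I(n)$.

Take $M(i, t)$ and $\varphi_t$ from Proposition \ref{prop:leaves}.
Our $U$-model has the nodes listed below.
Its order is the reflexive and transitive closure of the listed relations.

\begin{itemize}
	\item \emph{Leaves.} For $t \in F$, the \emph{key leaf} $o_t$ carries $M(\infty, t)$. For $i \in \omega$ and $t \in \{0\} \cup [d+2, r]$, the leaf $\ell(i, t)$ carries $M(i, t)$. In both cases $t$ is the \emph{type} of the leaf.
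	\item \emph{Test nodes.} For each $C \in \mathcal{A}$ and each choice of one leaf of every type in $C$, there is a node which sees just these leaves.
	\item \emph{Position nodes.} For $j \in \omega$, the node $u_j$ sees $o_*$, $\ell(j, \alpha_0)$ and $\ell(j+1, \beta_0)$.
	\item \emph{$R$-nodes.} For $R \in L^+$, the node $v_R(j_1, \ldots, j_n, j)$ sees $u_j$, $o_{t_R}$, and the leaves $\ell(j_m, \alpha_m)$ and $\ell(j_m + 1, \beta_m)$ for $1 \leq m \leq n$.
	\item For $i \in \omega \cup \{\infty\}$, the node $s_i$ sees all test nodes whose leaves are key leaves. If $i \in \omega$, it also sees $\ell(i, 0)$.
	\item For infinite $I \subseteq \omega$ and $n \in \omega$, the node $w(I, n)$ sees:
	\begin{itemize}
		\item $w(I, n+1)$ and all test nodes;
		\item $v_R(\vec \jmath, j)$, whenever $R \in L \cup \{\Dom\}$ and $D_I \models R(\vec \jmath, j)$;
		\item $v_\Live(j)$ for $j \geq n$, and $\ell(i, 0)$ for $i \geq f_I(n)$.
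	\end{itemize}
	\item The root sees all nodes.
\end{itemize}

The root and the nodes $s_i$ and $w(I, n)$ are called \emph{main} nodes.
Every main node sees all key leaves.
Every inner node sees some key leaf, so $\DNE{\Sigma_k}$ is valid by Proposition \ref{prop:Umodel}.(4).

\subsection{Validity of $P_\prec$}

We have to verify every instance of $P_\prec$, including those in which $c_t$, $g$ and $h$ do not have their intended values.
The test nodes serve this purpose.

\begin{prop}\label{prop:rigid}
Substitute arbitrary sentences for the variables of $K$.
Suppose that $w \Vdash K$ and $w \nVdash g$.
Then the following hold for the nodes above $w$:
\begin{enumerate}
	\item Every leaf of nonzero type has a color. If its type $t$ is in $[d+2, r]$, then its color is $t$;
	\item The nodes which do not force $g$ are exactly the main nodes;
	\item The nodes with palette $C_0$ are exactly the position nodes, and those with palette $C_R$ are exactly the $R$-nodes;
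	\item Among the main nodes, $Z$ is forced exactly at the nodes $s_i$, and $W$ exactly at the nodes $w(I, n)$.
\end{enumerate}
\end{prop}
\begin{proof}
By (K1), each leaf above $w$ has at most one color.
By (K3), a node above $w$ which does not force $g$ sees nodes with palettes $A$ and $B$, and so it sees at least $r+4$ leaves.
Such a node is main.
In particular, $w$ is main.
Hence a test node is above $w$ whenever all its leaves are above $w$.

1. Let $v_A$ and $v_B$ be nodes above $w$ with palettes $A$ and $B$.
Of any two main nodes, one sees at most one leaf which the other does not see.
Since $|A \setminus B| = |B \setminus A| = 2$, the nodes $v_A$ and $v_B$ are not both main.
Say $v_A$ is not main, the other case being symmetric.
As $v_A$ sees at least $r+2$ leaves, it is a test node.
Its leaves are $l_1, \ldots, l_r$, where $l_t$ has type $t$, and two key leaves of types greater than $r$.
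These $r+2$ leaves have distinct colors.

For $d < j \leq r$, the test node with leaves $l_1, \ldots, l_j$ has a palette of size $j$.
By (K2), this palette is $[1, j]$.
So $l_1, \ldots, l_{d+1}$, which are $o_1, \ldots, o_{d+1}$, have the colors $1, \ldots, d+1$ in some order.
Moreover, $l_t$ has color $t$ for $t \in [d+2, r]$, and the remaining two leaves have the colors $r+1$ and $r+2$.
These two key leaves are above every main node.
Hence $v_B$ is not main either.
The same argument applied to $v_B$ shows that the other two key leaves of types greater than $r$ have the colors $r+3$ and $r+4$.

Let $l$ be any leaf above $w$ of type $t \in [d+2, r]$.
Replace $l_t$ by $l$ in $v_A$.
The palette of the resulting test node contains $A \setminus \{t\}$ and has at most $r+2$ elements.
By (K2), it is $A$.
So $l$ has color $t$.

2. By the above, the two test nodes with $r+2$ key leaves have the palettes $A$ and $B$ in some order.
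Every main node sees both, and so does not force $g$.
The converse was shown at the beginning.

3. Position nodes and $R$-nodes have the stated palettes by clause 1.
A leaf has at most one color.
Test nodes and main nodes see $o_1, \ldots, o_{d+1}$, and so have more than $d$ colors.

4. The nodes $s_i$ are the only main nodes which see no position node.
The nodes $w(I, n)$ are the only main nodes which see no $s_i$.
\end{proof}

\begin{prop}\label{prop:valid}
The model validates $P_\prec$.
\end{prop}
\begin{proof}
Leaves satisfy all tautologies, and the parameters at inner nodes are numerals.
So it suffices to consider instances by sentences.
Let $w$ force $K$ and the premise of one of (P1)--(P11).
We show that $w$ forces its conclusion.
We may assume $w \nVdash g$, so that Proposition \ref{prop:rigid} applies.

\emph{(P1) and (P2).}
Here $w = s_i$ for some $i$.
All nodes strictly above $w$ force $g$, which gives (P1).
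For (P2), suppose that $w$ forces neither $h$ nor $b$.
By (K4), some leaf above $w$ has no color.
It must be $\ell(i, 0)$, and $h$ fails there.
The sentence $b$ is false, so it is forced at no inner node and at no key leaf.
Thus $w \Vdash \neg(b \land h)$.

\emph{(P3), (P4) and (P5).}
Suppose $w \nVdash \gamma$.
Then $w$ does not force $Z$, and it sees some $s_i$ which forces $p$.
So $w$ is the root, and $s_\infty \Vdash p$ by Proposition \ref{prop:Umodel}.(1).

For (P3), suppose that some $s_i$ forces $q$.
Then so does $s_\infty$, by Proposition \ref{prop:Umodel}.(1).
This contradicts the premise.

For (P4), suppose that some $w(I, n)$ forces $q$ but not $h$.
Then it sees a leaf without color, which is some $\ell(i, 0)$.
All leaves above $s_i$ are above $w(I, n)$, so $s_i \Vdash Z \land q$.
But $s_i$ forces neither $g$ nor $h$, contrary to the premise.

For (P5), the first premise implies that no $w(\omega, n)$ forces $\No_\Live(q)$.
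So the set $I := \{j \mid u_j \Vdash q\}$ is infinite.
Then $w(I, 0)$ forces $\Box_R q$ for all $R \in L$, contrary to the second premise.

\emph{(P6)--(P11).}
Here $w = w(I, n)$.
The nodes above $w$ which do not force $g$ are the nodes $w(I, n')$ with $n' \geq n$.
Say that a $\Sigma_k$ sentence has \emph{position} $j$ if it holds in $M(i, t)$ exactly for $i \leq j$.
By Proposition \ref{prop:leaves}.(2), $u_j$ forces $\Cut_0(b)$ if and only if $b$ has position $j$.
Likewise, $v_R(\vec \jmath, j)$ forces $\Cut_m(a)$ for $m \geq 1$ if and only if $a$ has position $j_m$.
Hence, for $n' \geq n$ and $R \in L \cup \{\Dom\}$:
\begin{itemize}
	\item $w(I, n') \Vdash R^*(\vec a, b)$ if and only if $\vec a$ and $b$ have positions $\vec \jmath$ and $j$ such that $D_I \models R(\vec \jmath, j)$;
	\item $w(I, n') \Vdash \Old(b)$ if and only if $b$ has no position $j \geq n'$.
\end{itemize}
This gives (P6) and (P9).
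If $\vec a$ have positions $\vec \jmath$ in $I$, then induction on $\psi$ shows that $w(I, n') \Vdash \psi^*(\vec a)$ if and only if $D_I \models \psi(\vec \jmath)$.
This gives (P10).

For (P7), the conclusion is clear if $b$ is true.
Otherwise $b$ is forced only at leaves $\ell(i, t)$ with $i < n$.
So $u_j \Vdash \Qt(b)$ for all $j \geq n$.
Such leaves, if above $w$, have nonzero type because $f_I(n) \geq n$, and so they satisfy $h$.
Thus $w \Vdash b \to h$.

For (P8), the sentences $a$ and $b$ have positions $j < j'$.
The only position node which can force $\Cut_0(a)$ is $u_j$, and $u_j$ forces $\Abv(b)$.

For (P11), the sentences $\vec a$ have positions $\vec \jmath$ in $I \cap [0, n)$.
Suppose that $w$ forces neither $b$ nor $b \to h$.
Then $b$ is false, and it holds in some leaf above $w$ without color.
This leaf is $\ell(i, 0)$ for some $i \geq f_I(n)$.
Choose $j < f_I(n)$ with $D_I \models R(\vec \jmath, j)$.
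Since $j + 1 \leq i$, we have $u_j \Vdash \Abv(b)$.
The node $v_R(\vec \jmath, j)$ then shows that no $w(I, n')$ with $n' \geq n$ forces $\No_R(\vec a; \Abv(b))$.
So $w \Vdash \gn\No_R(\vec a; \Abv(b))$.
The premise now gives $w \Vdash g$, a contradiction.
\end{proof}

\subsection{Failure of $Q$}

\begin{prop}\label{prop:fail}
The root does not force all instances of $Q$.
\end{prop}
\begin{proof}
Up to equivalence in $\HA$, substitute
\[
	c_t := \varphi_t, \qquad h := \varphi_0^\bot, \qquad g := \varphi_{r+1}^\bot \lor \varphi_{r+3}^\bot, \qquad p := \forall x (\sigma_x \lor \sigma_x^\bot).
\]
These sentences lie in the required classes.
Leaves of type $0$ have no color, and the color of any other leaf is its type.
So the root forces (K1) and (K2).
By Proposition \ref{prop:Umodel}.(2), a node forces $\varphi_t^\bot$ if and only if it sees no leaf of type $t$.
This gives (K4).
It also gives (K3), since both sides of (K3) fail exactly at the main nodes.
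Thus Proposition \ref{prop:rigid} applies to the root.

The sentence $p$ holds in all leaves.
By Proposition \ref{prop:Umodel}.(2) and (\ref{eq:forall}), an inner node forces $p$ if and only if no leaf above it satisfies a false $\Sigma_k$ sentence.
By Proposition \ref{prop:leaves}, this means that all leaves above it are key leaves.

So $s_\infty$ is the only $s_i$ which forces $p$.
It forces $h$, which gives (H1).
No $w(I, n)$ forces $h$, which gives (H2).
Every node strictly above an $s_i$ forces $p$, which gives (H3).
Finally, the root does not force $Z$, and $s_\infty$ forces $Z \land p$ but not $g$.
Hence the root forces $K \land H$ but not $\gamma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Undecidability and incompleteness}\label{section:cons}

In this section, we apply Theorem \ref{thm:main} to particular relations $\prec$.
The conclusion $Q$ is the same principle throughout.

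\begin{cor}\label{cor:undec}
Let $\HA \subseteq T \subseteq \Sk$.
\begin{enumerate}
	\item The set of principles $P$ with $T + P \vdash Q$ is $\Sigma^0_1$-hard. It is $\Sigma^0_1$-complete if $T$ is recursively enumerable;
	\item It is undecidable whether two principles are equivalent over $T$.
\end{enumerate}
\end{cor}
\begin{proof}
1. Given a Turing machine, let $y \prec x$ hold if $y = x+1$ and the machine has not halted within $x$ steps.
If the machine halts, then $\HA$ proves $\TI(\prec)$, since the field of $\prec$ is provably bounded by a numeral.
Otherwise $\prec$ is not well-founded.
So the machine halts if and only if $T + P_\prec \vdash Q$.
The upper bound holds because each principle is equivalent to a single sentence.

2. Compare $P_\prec$ with $P_\prec \land Q$.
\end{proof}

In particular, the true separations over $\HA$ are not recursively enumerable.
So no sound and recursively axiomatized metatheory proves all of them.

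\begin{cor}\label{cor:pi11}\leavevmode
\begin{enumerate}
	\item $\HA + \TI + P_\prec \vdash Q$ if and only if $\prec$ is well-founded;
	\item Derivability between principles over $\HA + \TI$ is $\Pi^1_1$-complete;
	\item Let $\alpha$ be a recursive ordinal, and let $T_\alpha$ be $\HA$ with $\TI(\prec')$ for all well-founded $\prec'$ of rank less than $\alpha$. Then there is a well-founded $\prec$ such that $T_\alpha + P_\prec \nvdash Q$.
\end{enumerate}
\end{cor}
\begin{proof}
Clause 1 is immediate from Theorem \ref{thm:main}.
Clause 2 follows, since well-foundedness of primitive recursive relations is $\Pi^1_1$-complete and the axioms of $\HA + \TI$ form a $\Pi^1_1$ set.
If clause 3 failed, then $T_\alpha + P_\prec \vdash Q$ would be equivalent to the well-foundedness of $\prec$.
This is impossible because $T_\alpha$ is hyperarithmetical.
\end{proof}

\begin{cor}\label{cor:incomp}
From each $\Pi_1$ sentence $\theta$ one can compute a principle $P_\theta$ such that:
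\begin{enumerate}
	\item $\HA + \theta + P_\theta \vdash Q$;
	\item If $\theta$ is false, then $\Sk + P_\theta \nvdash Q$;
	\item For every recursively enumerable $T$ with $\HA \subseteq T \subseteq \Sk$, there is a true $\theta$ such that $T + P_\theta \nvdash Q$;
	\item If $\ZFC$ is consistent, then $\HA + P_{\Con(\ZFC)} \nvdash Q$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $y \prec x$ hold if $y = x+1$ and $\theta$ has a counterexample below $x$.
Put $P_\theta := P_\prec$.
The theory $\HA + \theta$ proves that $\prec$ is empty, and $\prec$ is not well-founded if $\theta$ is false.
This gives clauses 1 and 2.
If clause 3 failed, then the true $\Pi_1$ sentences would be recursively enumerable by clause 2.

For clause 4, note that our proof of clause 2 is a proof in $\ZFC$.
If $\HA + P_{\Con(\ZFC)} \vdash Q$, then $\ZFC$ proves this $\Sigma_1$ fact, and therefore proves $\Con(\ZFC)$.
By the second incompleteness theorem, $\ZFC$ is then inconsistent.
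\end{proof}

\begin{remark}
Friedman and \v{S}\v{c}edrov \cite[Theorem 3.1]{FS} showed that the arithmetical theorems of several strong theories are provable in $\HA + \TI$.
These include intuitionistic Zermelo--Fraenkel set theory, granted its soundness.
So Corollaries \ref{cor:undec} and \ref{cor:incomp}.(3) also apply to the arithmetical parts of those theories.
\end{remark}

\section{Summary}\label{section:summary}

Table \ref{table:summary} shows how derivability between principles depends on the base theory.
For each $k \geq 1$, its entries are unchanged if $\DNE{\Sigma_k}$ is added to the base theory.
The lower bounds are attained by principles which follow from $\DNE{(\Pi_{k+1} \lor \Pi_{k+1})}$ and use only classes up to $\Sigma_{k+4}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Base theory & Derivability is & Reference \\
\hline
\hline
$\HA$ & $\Sigma^0_1$-complete & Corollary \ref{cor:undec} \\
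\hline
$\HA$ with all true $\Pi_1$ sentences & $\Sigma^0_1$-hard and $\Pi^0_1$-hard & Corollaries \ref{cor:undec}, \ref{cor:incomp} \\
\hline
$\HA + \TI$ & $\Pi^1_1$-complete & Corollary \ref{cor:pi11} \\
\hline
\end{tabular}
\caption{The complexity of derivability between principles}\label{table:summary}
\end{table}

Our results concern the class of all principles.
They leave room for complete classifications of particular families, such as those in \cite{FuKu22}.
The construction uses variables of several different classes in one formula, and we do not know how far this can be reduced.

\begin{prob}\leavevmode
\begin{itemize}
	\item What is the least $n \leq 5$ for which derivability over $\HA$ is undecidable among the principles with classes contained in $\Sigma_n \cup \Pi_n$?
	\item Is derivability over $\HA$ undecidable among the principles in which all variables have the same class?
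\end{itemize}
\end{prob}

\end{document}
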